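\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Limits of irreducible varieties]{Connectedness in codimension one does not
characterize limits of irreducible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the connectedness theorems of Grothendieck and Hartshorne, a flat limit of irreducible
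projective varieties is connected in codimension one. Is every algebraic set with this property
the support of such a limit? We show that the answer is negative in every dimension
$n\geqslant 2$ and every codimension $c\geqslant 2$, over any algebraically closed field.
The obstruction is a form of the Hodge index theorem that holds whatever the scheme structure of
the limit may be. It also gives a necessary condition for a surface to be a set theoretic complete
intersection. We deduce that two smooth surfaces of degree at least two that meet along a line
never form a set theoretic complete intersection, although their union can be arithmetically
Cohen-Macaulay and simply connected, with a complement whose coherent and \'etale cohomology
vanish in the same range as for a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}
A standard way of studying a projective variety is to specialize it to a union of simpler pieces,
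and one would like to know which unions can occur. If the scheme structure of the limit is
prescribed, this is a question in deformation theory, and many obstructions are known. Here we
prescribe only the underlying set. We call an algebraic set $X\subset\PP^N$ of pure dimension $n$
a {\em limit set} if it is the support of the special fiber of a flat family of subschemes of
$\PP^N$ whose general fiber is irreducible. The special fiber may have arbitrary multiplicities
and embedded components, so the degree of the general fiber is not bounded in terms of $X$.

There is one classical restriction. A limit set is {\em connected in codimension one}: any two of
its components are joined by a chain of components in which consecutive members meet in dimension
$n-1$. This is a consequence of the connectedness theorems of Hartshorne \cite{hconn} and
Grothendieck \cite[Expos\'e XIII]{sga2}. For Gr\"obner degenerations it was proven by Kalkbrener
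and Sturmfels \cite{ks} and refined by Varbaro \cite{varbaro}. Kalkbrener and Sturmfels asked
whether the converse holds in their setting, where $X$ is a union of coordinate subspaces; see
\cite{taylor} for a positive result. We consider the converse for arbitrary algebraic sets and
arbitrary degenerations:
\begin{quote}
{\em Is every algebraic set that is equidimensional and connected in codimension one a limit set?}
\end{quote}

The question is tied to the problem of recognizing set theoretic complete intersections, that is,
algebraic sets of codimension $c$ that are the zero locus of $c$ homogeneous polynomials. Such a set
is a limit set, as one sees by perturbing its equations. We recall the usual methods for showing
that $X$ is not a set theoretic complete intersection; see \cite{lsurvey} for a survey. If it is
one, then $U=\PP^N\setminus X$ is covered by $c$ affine open sets, and
\begin{enumerate}
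\item[i)] $H^i(U,\mathcal F)=0$ for every quasi coherent sheaf $\mathcal F$ and every $i\geqslant c$;
\item[ii)] $H^i_{\text{\'et}}(U,\mathcal F)=0$ for every torsion sheaf $\mathcal F$ and every
$i\geqslant N+c$.
\end{enumerate}
The first criterion is studied in \cite{hcd}; for the second see \cite{bs,letale}. In addition, a
complex set theoretic complete intersection of dimension at least two is simply connected, by the
Lefschetz theorem. On the constructive side, rational normal surface scrolls are set theoretic
complete intersections \cite{bv}, and so are several classes of reducible varieties of minimal
degree \cite{bm,barile}.

We answer the question in the negative, with examples that all these criteria fail to detect.

\begin{thm}\label{intro}
Let $\Lambda_1,\Lambda_2\subset\PP^5$ be linear spaces of dimension three that meet along a line
$D$. Let $X_i\subset\Lambda_i$ be a smooth surface of degree $d_i$ containing $D$, with
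$d_1\leqslant d_2$. The surface $X=X_1\cup X_2$ is connected in codimension one and arithmetically
Cohen-Macaulay, it satisfies {\rm i)} and {\rm ii)}, and over $\mathbb C$ it is simply connected.
Furthermore:
\begin{enumerate}
\item[a)] $X$ is a limit set if and only if $d_1=1$ or $d_1=d_2=2$;
\item[b)] $X$ is a set theoretic complete intersection if and only if $d_1=1$.
\end{enumerate}
\end{thm}

There are also counterexamples in $\PP^4$, and then in every dimension $n\geqslant2$ and
codimension $c\geqslant 2$ (Corollary \ref{all}). They all come from a general necessary condition,
Theorem \ref{main}: the components of a two dimensional limit set can be given positive weights so
that the weighted intersection form has exactly one positive eigenvalue, and for a set theoretic
complete intersection the form can moreover be taken nondegenerate.

The closest earlier results we know are the following. When $d_1\geqslant 2$ and $d_2\geqslant3$,
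the {\em reduced} scheme $X$ is not smoothable for a well known reason: the tensor product of the
two normal bundles of $D$ has negative degree \cite{persson,friedman}. That argument gives no
information on nonreduced structures, which are the whole difficulty here. The idea of using the
Hodge index theorem against approximation by irreducible surfaces appears in the work of Babaee and
Huh \cite{bh}, who apply it to the cohomology class of a tropical current on a toric variety.
Cartwright \cite{cartwright} proves a Hodge index theorem for tropical surfaces, modelled on
semistable degenerations. In $\PP^N$ the ambient cohomology gives no obstruction, and we work
instead with divisor classes that exist only on the special fiber.

Our condition is empty for curves, and for unions of linear spaces connected in codimension one.
It therefore says nothing on the original question of Kalkbrener and Sturmfels, or on whether
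connected curves in $\PP^3$ are set theoretic complete intersections.

In section \ref{two} we define the relevant space of divisor classes and prove the index theorem
for the special fiber of a semistable family. In section \ref{three} we pass to arbitrary limits
by means of an alteration, and we work out the examples.

\section{Divisor classes on reducible surfaces}\label{two}
The ground field $\K$ is algebraically closed, with no restriction on the characteristic. By a
{\em surface} we mean a reduced projective scheme of pure dimension two; smooth surfaces are
assumed irreducible. The letter $H$ stands for the hyperplane class.

\begin{defn}
A closed subset $X\subset\PP^N$ of pure dimension $n$ is a {\em limit set} if there are a smooth
connected curve $T$, a point $0\in T$, and a closed subscheme $\cZ\subset\PP^N\times T$, flat over
$T$, such that the general fiber of $\cZ$ is irreducible and the fiber over $0$ has support $X$.
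\end{defn}

The condition on the general fiber is equivalent to the geometric irreducibility of the generic
fiber.

\begin{defn}
Let $Y$ be a surface with irreducible components $Y_1,\ldots,Y_r$. A {\em class} on $Y$ is a real
valued function $L$ on the set of integral curves $\Gamma\subset Y$ with the following property:
for each $i$ there is $L_i\in\Pic(Y_i)\otimes\R$ such that $L(\Gamma)=\deg (L_i|_\Gamma)$ for all
$\Gamma\subset Y_i$. We write $N(Y)$ for the vector space of classes.
\end{defn}

In other words, a class is a collection of numerical classes $L_i$ on the components, such that
$L_i$ and $L_j$ have the same degree on each curve contained in $Y_i\cap Y_j$. We do not ask that
they glue to a line bundle on $Y$. The space $N(Y)$ has finite dimension by the N\'eron-Severi
theorem. Given a vector $m=(m_1,\ldots,m_r)$ of positive integers, we define a symmetric bilinear
form on $N(Y)$ by
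\[
\langle L,M\rangle_m=\sum_{i=1}^r m_i\,(L_i\cdot M_i).
\]
When all the $m_i$ equal $1$ we drop the subscript.

Classes can be pulled back by a morphism of surfaces $g:Y'\to Y$. We set $(g^*L)(\Gamma)=0$ if $g$
contracts $\Gamma$, and $(g^*L)(\Gamma)=\deg(\Gamma\to g(\Gamma))\,L(g(\Gamma))$ otherwise. If a
component $V$ of $Y'$ is mapped into $Y_i$, then $g^*L$ is represented on $V$ by $(g|_V)^*L_i$, by
the projection formula. Thus $g^*L\in N(Y')$.

Let $R$ be a complete discrete valuation ring with residue field $\K$. By a {\em semistable family
of surfaces} over $R$ we mean a regular scheme $W$, flat and projective over $R$, whose generic
fiber is a geometrically irreducible surface and whose special fiber $W_0$ is a reduced divisor
with smooth components and normal crossings. We will use the following case of de Jong's theorem.

\begin{thm}[{\cite[Theorem 6.5]{dejong}}]\label{alt}
Let $Z$ be an integral scheme, flat and projective of relative dimension two over $R$. Then there
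are a finite extension of discrete valuation rings $R\subset R'$, a semistable family of surfaces
$W$ over $R'$, and a surjective, generically finite $R$-morphism $W\to Z$.
\end{thm}

The next proposition follows from the Hodge index theorem on each component by a familiar argument
on the dual graph (compare \cite{cartwright}). What matters for us is that the classes need not
extend to $W$.

\begin{prop}\label{index}
Let $W$ be a semistable family of surfaces, and let $M\in N(W_0)$ satisfy $\langle M,M\rangle>0$.
If $L\in N(W_0)$ and $\langle L,M\rangle=0$, then $\langle L,L\rangle\leqslant0$. If equality
holds, then $\langle L,L'\rangle=0$ for every $L'\in N(W_0)$.
\end{prop}

\begin{proof}
Let $V_1,\ldots,V_s$ be the components of $W_0$. For $\alpha\neq\beta$ the intersection
$C_{\alpha\beta}=V_\alpha\cap V_\beta$ is a smooth curve, possibly disconnected or empty. We extend
classes to $1$-cycles by linearity. Let $[V_\beta]\in N(W_0)$ be the class of the line bundle
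$\coo_W(V_\beta)$. It restricts to $C_{\alpha\beta}$ on $V_\alpha$ when $\alpha\ne\beta$. Since
$W_0=\sum V_\alpha$ is a principal divisor, it restricts to $-\sum_{\alpha\neq\beta}C_{\alpha\beta}$
on $V_\beta$. Hence, for every $L\in N(W_0)$,
\begin{equation}\label{radical}
\langle L,[V_\beta]\rangle=\sum_{\alpha\ne\beta}L(C_{\alpha\beta})
-\sum_{\alpha\ne\beta}L(C_{\alpha\beta})=0 .
\end{equation}

Fix an ample line bundle $A$ on $W$. We first show that the form is negative semidefinite on
$A^\perp$. Let $a_{\alpha\beta}$ be the intersection number of $A$ and $[V_\beta]$ on $V_\alpha$.
For $\alpha\ne\beta$ this is the degree of $A$ on $C_{\alpha\beta}$. So the matrix
$(a_{\alpha\beta})$ is symmetric, its rows add up to zero, and for $x\in\R^s$
\[
\sum_{\alpha,\beta}a_{\alpha\beta}x_\alpha x_\beta
=-\sum_{\alpha<\beta}a_{\alpha\beta}(x_\alpha-x_\beta)^2 .
\]
The coefficients on the right are nonnegative, and positive whenever $V_\alpha$ meets $V_\beta$.
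The fiber $W_0$ is connected by Zariski's connectedness theorem. Therefore the kernel of the matrix
consists of the constant vectors, and its image consists of the vectors whose entries add up to
zero.

Suppose $\langle L,A\rangle=0$. The numbers $L_\alpha\cdot A$ add up to zero, so there is
$\Phi=\sum x_\beta[V_\beta]$ such that
\[
(L+\Phi)_\alpha\cdot A=0\qquad\text{for every }\alpha .
\]
The Hodge index theorem on the smooth surface $V_\alpha$ gives $(L+\Phi)_\alpha^2\leqslant0$. Using
\eqref{radical} we get
\[
\langle L,L\rangle=\langle L+\Phi,L+\Phi\rangle=\sum_\alpha (L+\Phi)_\alpha^2\leqslant0 .
\]

As $A^\perp$ is a hyperplane, the form cannot be positive definite on a two dimensional subspace of
$N(W_0)$. It is therefore negative semidefinite on $M^\perp$ as well. Finally, if $L\in M^\perp$
and $\langle L,L\rangle=0$, then $L$ is orthogonal to $M^\perp$ by the Cauchy-Schwarz inequality,
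and hence to all of $N(W_0)=\R M\oplus M^\perp$.
\end{proof}

The following lemma will show that our examples satisfy conditions i) and ii) of the introduction.

\begin{lemma}\label{mv}
Let $X_1,X_2\subset\PP^N$ be closed subsets, each the zero locus of $c$ forms, and suppose that the
set $X_1\cap X_2$ is the zero locus of $c+1$ forms. Then $U=\PP^N\setminus(X_1\cup X_2)$ satisfies
{\rm i)} and {\rm ii)}.
\end{lemma}

\begin{proof}
By the vanishing theorems of Serre and Artin for affine varieties, a union of $k$ affine open
subsets of $\PP^N$ has no quasi coherent cohomology in degrees $\geqslant k$, and no \'etale
cohomology with torsion coefficients in degrees $\geqslant N+k$. This applies to
$U_j=\PP^N\setminus X_j$ with $k=c$, and to $U_1\cup U_2$ with $k=c+1$. Extend $\mathcal F$ from
$U=U_1\cap U_2$ to a sheaf $\mathcal G$ on $U_1\cup U_2$, by direct image in the quasi coherent
case and by zero in the \'etale case. In the Mayer-Vietoris sequence
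\[
H^i(U_1,\mathcal G)\oplus H^i(U_2,\mathcal G)\longrightarrow H^i(U,\mathcal F)
\longrightarrow H^{i+1}(U_1\cup U_2,\mathcal G)
\]
the outer terms vanish in the required range.
\end{proof}

\section{The main result}\label{three}
We now transfer Proposition \ref{index} to the support of an arbitrary limit. For a set theoretic
complete intersection we have the additional freedom of making the nearby fibers pass through
prescribed curves, and this makes the inequality strict.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a surface with irreducible components $X_1,\ldots,X_r$.
\begin{enumerate}
\item[a)] If $X$ is a limit set, there is a vector $m=(m_1,\ldots,m_r)$ of positive integers such
that
\[
\langle L,L\rangle_m\leqslant0\quad\text{for every $L\in N(X)$ with }\langle L,H\rangle_m=0 .
\]
\item[b)] If $X$ is a set theoretic complete intersection, then it is a limit set, and $m$ can be
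chosen so that equality holds only for $L=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cZ\to T$ be a family that exhibits $X$ as a limit set. Let $R$ be the completed local ring of
$T$ at $0$, and let $Z$ be the reduction of $\cZ\times_T\Spec R$. By flatness every component of
$Z$ dominates $\Spec R$, and the generic fiber is irreducible. So $Z$ is integral and flat over
$R$, and its special fiber has support $X$. Choose $\varphi:W\to Z$ as in Theorem \ref{alt}. Since
$W_0$ is reduced, $\varphi$ restricts to a surjective morphism of surfaces $g:W_0\to X$. Put
\[
m_i=\sum_{g(V)=X_i}\deg(V\to X_i),
\]
where $V$ runs through the components of $W_0$ that map onto $X_i$. These integers are positive
because $g$ is surjective. On a component of $W_0$ whose image is a curve or a point, any two
classes pulled back from $X$ have intersection number zero. The projection formula thus gives
\begin{equation}\label{pull}
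\langle g^*L,g^*M\rangle=\langle L,M\rangle_m\qquad\text{for all }L,M\in N(X).
\end{equation}
In particular $\langle g^*H,g^*H\rangle=\sum m_i\deg X_i>0$, and a) follows from Proposition
\ref{index} with $M=g^*H$.

To prove b), suppose $X$ is the zero locus of forms $F_1,\ldots,F_c$, where $c=N-2$. Since $N(X)$
is a finite dimensional space of functions, there are integral curves $B_1,\ldots,B_k\subset X$ such
that a class vanishing on all of them is zero. Let $I_B$ be the homogeneous ideal of their reduced
union $B$. Replacing the $F_i$ by suitable powers, we may assume that they have a common degree $a$,
larger than the degrees of a set of generators of $I_B$. Then $F_i\in (I_B)_a$, and the linear
system $(I_B)_a$ embeds $\PP^N\setminus B$ in a projective space. By Bertini's theorem
\cite[Th\'eor\`eme 6.3]{jou}, $c$ general members of this system cut an irreducible surface on
$\PP^N\setminus B$. Their intersection in $\PP^N$ is irreducible of dimension two as well, because
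its components have dimension at least two and cannot lie in $B$.

Choose $(G_1,\ldots,G_c)$ in a dense open subset of $(I_B)_a^{\oplus c}$ where this holds, and
consider the family $\cZ$ defined by
\[
(1-t)F_1+tG_1=\cdots=(1-t)F_c+tG_c=0 .
\]
Over a suitable neighborhood $T$ of $0\in\mathbb A^1$ all fibers are complete intersections of
dimension two, and those over $t\neq0$ are irreducible. So $\cZ$ is flat over $T$, and $X$ is a
limit set. By construction $\cZ$ contains $B\times T$.

We apply the first part of the proof to this family. For each $j$, the scheme $Z$ contains the
integral two dimensional subscheme $B_j\times\Spec R$. As $\varphi$ is proper and surjective, some
prime divisor $E_j\subset W$ maps onto it. This divisor is Cartier because $W$ is regular, so it
defines a class $[E_j]\in N(W_0)$. It contains no component of $W_0$. Hence it cuts an effective
divisor on each component, and the union of these divisors is mapped by $g$ onto $B_j$. It follows
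that there is an integer $e_j>0$ with
\begin{equation}\label{curves}
\langle g^*L,[E_j]\rangle=e_j\,L(B_j)\qquad\text{for all }L\in N(X).
\end{equation}
Now assume $\langle L,H\rangle_m=\langle L,L\rangle_m=0$. By \eqref{pull} and the last assertion of
Proposition \ref{index}, the class $g^*L$ is orthogonal to every $[E_j]$. By \eqref{curves} we have
$L(B_j)=0$ for all $j$, and so $L=0$.
\end{proof}

We have no control over the weights $m_i$. However, for some surfaces no choice of weights
satisfies the theorem.

\begin{corollary}\label{two-comp}
Let $X_1,X_2\subset\PP^N$ be smooth surfaces whose intersection is supported on an integral curve
$D$. Let $n_i$ be the self-intersection of $D$ on $X_i$, and suppose $n_1\leqslant0$ and
$n_2\leqslant0$. Then $X=X_1\cup X_2$ is not a set theoretic complete intersection. If moreover
$(n_1,n_2)\neq(0,0)$, then $X$ is not a limit set.

The hypothesis $n_i\leqslant 0$ holds whenever $D$ is a line and $\deg X_i\geqslant2$.
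\end{corollary}

\begin{proof}
Let $\delta=\deg D$. On $X_i$ the divisor $A_i=\delta D-n_iH$ satisfies
\[
A_i\cdot D=0,\qquad h_i:=A_i\cdot H=\delta^2-n_i\deg X_i>0,\qquad A_i^2=-n_ih_i .
\]
Since $A_i$ has degree zero on $D$, its extension by zero to the other component is a class on $X$,
which we still call $A_i$. Given any positive integers $m_1,m_2$, put
\[
L=\frac{A_1}{m_1h_1}-\frac{A_2}{m_2h_2}.
\]
Then $L\neq0$, and
\[
\langle L,H\rangle_m=0,\qquad
\langle L,L\rangle_m=-\frac{n_1}{m_1h_1}-\frac{n_2}{m_2h_2}\geqslant0 ,
\]
with strict inequality unless $n_1=n_2=0$. The first two statements follow from Theorem \ref{main}.
For the last one, the Hodge index theorem on $X_i$ gives $n_i\deg X_i\leqslant\delta^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
The scheme $X_1\cap X_2$ is the line $D$, so there is an exact sequence of homogeneous coordinate
rings
\[
0\to S_X\to S_{X_1}\oplus S_{X_2}\to S_D\to0 .
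\]
The middle term has depth three and the last has depth two. Thus $S_X$ has depth three, and $X$ is
arithmetically Cohen-Macaulay. Conditions i) and ii) hold by Lemma \ref{mv} with $c=3$. Over
$\mathbb C$ the surfaces $X_i$ are simply connected and $D$ is connected, so $X$ is simply connected
by van Kampen's theorem.

By adjunction $n_i=2-d_i$, and Corollary \ref{two-comp} gives the ``only if'' parts of a) and b).
It remains to treat two cases.

Suppose $d_1=1$. If also $d_2=1$, then $X$ is a quadric in a $\PP^3$. If $d_2\geqslant2$, then $X$
spans a $\PP^4$, and we can choose coordinates on it so that
\[
X_1=\{y_1=y_2=0\},\qquad X_2=\{x=f=0\},\qquad f=y_1q_1+y_2q_2 .
\]
We use a known device for the minors of a $2\times3$ matrix with a zero entry (compare
\cite{valla}). The forms
\[
g_1=fq_1+x^{2d_2-2}y_2,\qquad g_2=fq_2-x^{2d_2-2}y_1
\]
vanish on $X$ and satisfy $y_1g_1+y_2g_2=f^2$. At a common zero we therefore have $f=0$, and then
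$xy_1=xy_2=0$. Hence $X$ is a set theoretic complete intersection, and a limit set by Theorem
\ref{main}.

Suppose $d_1=d_2=2$. Take coordinates $u,v,x_1,x_2,y_1,y_2$ such that $\Lambda_1=\{y_1=y_2=0\}$ and
$\Lambda_2=\{x_1=x_2=0\}$. The equation of $X_1$ in $\Lambda_1$ is $x_1l_1+x_2l_2$, where the linear
forms $l_1,l_2$ are independent on $D$ because $X_1$ is smooth; the same holds for $X_2$. We change
the bases $x_1,x_2$ and $y_1,y_2$, and add to $u$ and $v$ linear forms in these four variables, so
that the two equations become $x_1v=x_2u$ and $y_1v=y_2u$. Then $X$ lies on the Segre threefold
$\PP^1\times\PP^2$ where the matrix
\[
\begin{pmatrix}x_1&u&y_1\\ x_2&v&y_2\end{pmatrix}
\]
has rank one. If $a,b,c$ are the coordinates on $\PP^2$ corresponding to the three columns, then
$X=\PP^1\times\{ac=0\}$. This is the limit of the irreducible surfaces $\PP^1\times\{ac=tb^2\}$.
\end{proof}

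\begin{remark}
The surfaces $\PP^1\times\{ac=tb^2\}$, $t\neq0$, are quartic rational normal scrolls, and so they
are set theoretic complete intersections \cite{bv}. Their limit is a reduced surface of minimal
degree that is not one. Thus the results of \cite{bm,barile} do not extend to all reducible
surfaces of minimal degree.
\end{remark}

\begin{example}\label{p4}
The same phenomenon occurs in codimension two. Let $u,v,z,x_1,x_2$ be coordinates on $\PP^4$, let
$d\geqslant2$, and let $p(u,v)$ be a form of degree $d-1$ without multiple factors. Put $p_1=p$ and
$p_2=p+z^{d-1}$. For general forms $q_1,q_2$ of degree $d-1$ consider
\[
X_1=\{x_2=zp_1+x_1q_1=0\},\qquad X_2=\{x_1=zp_2+x_2q_2=0\}.
\]
The surface $X_i$ is smooth where $x_i\neq0$, by Bertini's theorem. It is also smooth along $x_i=0$,
because $q_i$ does not vanish at the finitely many singular points of the reduced plane curve
$zp_i=0$. The intersection $X_1\cap X_2$ is defined by $x_1=x_2=zp=z^d=0$, so it is supported on a
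line, whose self-intersection on each surface is $2-d$. By Lemma \ref{mv}, the surface
$X_1\cup X_2$ satisfies i) and ii) with $c=2$. By Corollary \ref{two-comp} it is not the zero locus
of two forms, and for $d\geqslant3$ it is not a limit set.
\end{example}

\begin{example}
Even an arithmetically Gorenstein surface with normal crossings need not be a limit set. Let $S$ be
the blow up of $\PP^2$ at ten points of a smooth cubic, and let $D\in|-K_S|$ be the strict transform
of the cubic, so that $D^2=-1$. Let $X$ be the union of two copies of $S$ glued along $D$ by the
identity. It is finite over $S$, hence projective, and it has $\omega_X\cong\coo_X$ and
$H^1(X,\coo_X)=0$. By Serre vanishing and duality, a high power of an ample line bundle embeds $X$
as an arithmetically Gorenstein surface. Corollary \ref{two-comp} shows that it is not a limit set
in any projective embedding.
\end{example}

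\begin{corollary}\label{all}
For all $n\geqslant2$ and $c\geqslant2$ there is an algebraic set $X\subset\PP^{n+c}$ of pure
dimension $n$ and degree six that is connected in codimension one and satisfies {\rm i)} and
{\rm ii)}, but is not a limit set.
\end{corollary}

\begin{proof}
Let $Y\subset\PP^4$ be the surface of Example \ref{p4} with $d=3$. Let
$X\subset\PP^{n+2}\subset\PP^{n+c}$ be the cone over $Y$ with vertex a linear space of dimension
$n-3$ (empty if $n=2$). It is the union of two irreducible complete intersections of codimension
$c$ that meet along a linear space of codimension $c+1$. Hence it is connected in codimension one,
and Lemma \ref{mv} applies.

Suppose a family $\cZ\to T$ exhibits $X$ as a limit set, and let $\Lambda\subset\PP^{n+c}$ be a
general linear space of codimension $n-2$. Then $\Lambda$ misses the vertex, and $X\cap\Lambda$ is
projectively equivalent to $Y$. By Bertini's theorem, $\Lambda$ meets the generic fiber of $\cZ$ in
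a geometrically irreducible surface. Every component of $\cZ\cap(\Lambda\times T)$ has dimension at
least three, while the fiber over $0$ has dimension two. After shrinking $T$, all components
therefore dominate $T$, and the reduction of $\cZ\cap(\Lambda\times T)$ is flat over $T$. This
exhibits $X\cap\Lambda$ as a limit set, contradicting Corollary \ref{two-comp}.
\end{proof}

\end{document}
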